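\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\mad}{\operatorname{MAD}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\hit}{\operatorname{hit}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{pblm}[tw]{Problem}

\title[Mad families on singular cardinals]{On a problem of Kojman,
Kubi\'s and Shelah: sharp bounds for mad families on singular cardinals}
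\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E04, 03E17, 03E35}
\keywords{almost disjoint family, singular cardinal, square, template iteration}

\begin{document}

\begin{abstract}
Let $\mad(\mu)$ be the set of sizes of nontrivial maximal almost disjoint
families on a singular cardinal $\mu$, and let $\ga_\mu$ be its minimum.
Kojman, Kubi\'s and Shelah gave a lower bound for $\ga_\mu$, found an
interval contained in $\mad(\mu)$, and asked whether
$\ga_{\aleph_\omega}=\aleph_\omega$ is consistent.

We strengthen the bound and, for countable cofinality, extend the interval
in ZFC. From square and a covering hypothesis we prove the matching upper
bound: for instance, if $0^\sharp$ does not exist then $\mu^+\in\mad(\mu)$
for every singular $\mu$. Finally, we answer their question affirmatively.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
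Let $\mu$ be an infinite cardinal. A family $\A\su[\mu]^\mu$ is
\emph{almost disjoint} if any two of its members meet in fewer than $\mu$
points. It is \emph{mad} if it is maximal with this property, and
\emph{nontrivial} if $|\A|\ge\cf\mu$. The set of sizes of nontrivial mad
families is $\mad(\mu)$, and $\ga_\mu=\min\mad(\mu)$.

The study of $\mad(\mu)$ for singular $\mu$ began with Erd\H os and Hechler
\cite{EH}. Kojman, Kubi\'s and Shelah \cite{KKS} solved two of their
problems by proving, for every singular $\mu$:
\begin{enumerate}
\item[(K1)] $\ga_\mu\ge\min\{\gb_\mu,\gb_{\cf\mu}\}$;
\item[(K2)] if $\ga_\mu\le\lambda<\gb_\mu$ then $\lambda\in\mad(\mu)$.
\end{enumerate}
The bounding numbers are defined below. They also allow $\lambda=\gb_\mu$ in
(K2) when $\gb_\mu$ is the successor of a regular cardinal.

These theorems leave open whether (K1) is sharp, since the only upper bound
used in \cite{KKS} is $\ga_\mu\le\ga_{\cf\mu}$. They do not decide whether
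$\mu^+\in\mad(\mu)$ in the usual situation $\gb_\mu=\mu^+$. Moreover,
Brendle \cite{Br}, building on Shelah's iterations along templates
\cite{Sh}, proved the consistency of $\ga=\aleph_\omega$, and it is asked
in \cite{KKS} whether $\ga_{\aleph_\omega}=\aleph_\omega$ is consistent too.

\subsection{Notation}
From here on $\mu$ is singular and $\kappa=\cf\mu$. A set is \emph{small} if
its size is less than $\mu$ and \emph{large} if its size is $\mu$. A union
of fewer than $\kappa$ small sets is small. We write $X\su^*Y$ if $X\sm Y$ is
small. We fix regular cardinals $\mu_k$ $(k<\kappa)$ with supremum $\mu$ such
that $\mu_k>\kappa^++\sup_{j<k}\mu_j$. For a set $C$ of ordinals, $C(i)$ is
its $i$-th element and $\acc C$ is the set of its limit points below $\sup C$.

As usual, $\gb_\kappa$ is the least size of a subset of $\kappa^\kappa$
that is unbounded under eventual domination, $\gb=\gb_{\aleph_0}$ and
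$\ga=\ga_{\aleph_0}$. The number $\gb_\mu$ is the supremum of the
corresponding numbers for the products $\prod_{k<\kappa}\nu_k$, where the
$\nu_k$ are regular and increase to $\mu$. Always $\gb_\mu>\mu$.

Let $\hit(\mu)$ be the least size of a family of small subsets of $\mu$ such
that every $X\in[\mu]^\kappa$ meets one of them in $\kappa$ points. The
covering hypothesis we use is
\begin{equation}\tag{$\mathrm H_\mu$}
\cf([\nu]^\theta,\su)\le\nu^+\quad\text{whenever }
\aleph_0\le\theta\le\nu\le\mu .
\end{equation}
For $\mu=\aleph_\omega$ it is equivalent to
$\cf([\aleph_\omega]^{\aleph_0},\su)=\aleph_{\omega+1}$.

\subsection{The results}
The first two results are theorems of ZFC.
\begin{enumerate}
\item[(1)] $\ga_\mu\ge\min\{\hit(\mu),\gb_{\cf\mu}\}$, and
$\hit(\mu)\ge\gb_\mu$. In particular,
$\ga_{\aleph_\omega}\ge\min\{\cf([\aleph_\omega]^{\aleph_0},\su),\gb\}$.
\item[(2)] If $\cf\mu=\omega$, then $\mad(\mu)$ contains every
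$\lambda\ge2^{\aleph_0}$ in the pcf of a countable set of regular cardinals
below $\mu$. In particular, if $\aleph_\omega$ is a strong limit then
$\mad(\aleph_\omega)=[\ga_{\aleph_\omega},2^{\aleph_\omega}]$.
\end{enumerate}
The main results are the next two.
\begin{enumerate}
\item[(3)] For every singular $\mu$, if $\square_\mu$ and $(\mathrm H_\mu)$
hold then $\mu^+\in\mad(\mu)$.
\item[(4)] Every singular $\mu$ of countable cofinality in $L$ satisfies
$\ga_\mu=\mu$ in some ccc extension of $L$.
\end{enumerate}
Result (4) solves the problem from \cite{KKS}. Result (3) assumes nothing
about $\ga_\mu$, $\ga_{\cf\mu}$ or $2^{\cf\mu}$, and its hypotheses hold for
all singular $\mu$ unless $0^\sharp$ exists. Hence:
\begin{itemize}
\item If $0^\sharp$ does not exist, then $\ga_\mu\le\mu^+$ and
$[\ga_\mu,\mu^+]\su\mad(\mu)$. If also $\gb_{\cf\mu}>\mu$, then
$\ga_\mu=\mu^+$, so equality holds in (K1).
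\item $\ga_{\aleph_\omega}=\aleph_{\omega+1}$ is consistent with Martin's
axiom and an arbitrarily large continuum. So the term $\gb_\mu$ cannot be
dropped from (K1).
\item The values that $\ga_{\aleph_\omega}$ can take without $0^\sharp$ are
exactly the $\aleph_\alpha$ with $1\le\alpha\le\omega+1$.
\end{itemize}
We have not been able to remove $\square_\mu$ from (3), and we do not know
whether $\hit(\mu)>\gb_\mu$ is consistent.

The proofs of (1) and (2) develop those of (K1) and (K2). The bands in the
proof of (3) are modelled on the regions between members of a scale used in
\cite{BS,KKS}. For regular cardinals, the closest upper bounds are
$\gb_\kappa=\kappa^+\Rightarrow\ga_\kappa=\kappa^+$ for uncountable $\kappa$
\cite{RS} and $\gd=\aleph_1\Rightarrow\ga=\aleph_1$ \cite{PG}. As in
\cite{PG}, each stage of our construction handles a whole class of sets,
assigned to it in advance. We recall that Brendle has announced the
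consistency of $\ga_{\aleph_\omega}<\ga$; we could not confirm a reference,
and we claim no priority for that inequality.

In (4), templates and isomorphisms of names are due to Shelah \cite{Sh}, and
their combination with Hechler's forcing for a mad family is due to Brendle
\cite{Br}; see also \cite{FT}. Those arguments average names for reals. What
is new here is a template in which names for sets of size $\mu$ can be averaged.

\subsection{Preliminary facts}
Besides (K1) and (K2), we use the following from \cite{EH} and
\cite[Section 1]{KKS}.
\begin{enumerate}
\item[(F1)] $\mad(\kappa)\su\mad(\mu)$.
\item[(F2)] A singular cardinal that is a limit of members of $\mad(\mu)$
belongs to $\mad(\mu)$.
\item[(F3)] A partition of a set into $\kappa$ large pieces extends to a mad
family on that set of size $\ga_\mu$.
\end{enumerate}

\section{Inequalities}

\subsection{The lower bound}

\begin{tw}\label{lower}
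$\ga_\mu\ge\min\{\hit(\mu),\gb_\kappa\}$ and $\hit(\mu)\ge\gb_\mu$.
Moreover, $\hit(\aleph_\omega)=\cf([\aleph_\omega]^{\aleph_0},\su)$.
\end{tw}

\begin{proof}
Let $\A$ be almost disjoint with
$\kappa\le|\A|<\min\{\hit(\mu),\gb_\kappa\}$. Choose distinct $A_k\in\A$ for
$k<\kappa$. The sets $A_k\sm\bigcup_{j<k}A_j$ are large and disjoint, so we
may identify them with the sets $\{k\}\times\mu\times\mu$. For every other
$B\in\A$ and every $k$, the set
$H_{B,k}=\{\alpha:\exists\beta\ (k,\alpha,\beta)\in B\}$ is small. As
$|\A|<\hit(\mu)$, there are distinct $x_j<\mu$ $(j<\kappa)$ and functions
$f_B\in\kappa^\kappa$ such that $x_j\notin H_{B,k}$ for $j\ge f_B(k)$. Let
$f$ eventually dominate every $f_B$. The large set
$\bigcup_{k<\kappa}\{k\}\times\{x_{f(k)}\}\times\mu_k$ meets each member of
$\A$ in only boundedly many of its $\kappa$ pieces. So $\A$ is not maximal.

Next, let $\mathcal H$ be a family of small sets of size less than the
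bounding number of $\prod_k\nu_k$. There is a one-to-one $g\in\prod_k\nu_k$
such that each $H\in\mathcal H$ satisfies $g(k)>\sup(H\cap\nu_k)$ for all
large $k$. The range of $g$ shows that $\mathcal H$ is not a witness for
$\hit(\mu)$. Hence $\hit(\mu)\ge\gb_\mu$.

Finally, let $\mu=\aleph_\omega$ and transfer a witness $\mathcal H$ for
$\hit(\mu)$ to $\mu^{<\omega}$. For each $x\in\mu^\omega$, some
$H\in\mathcal H$ contains infinitely many $x\rest n$, so the small set of
ordinals occurring in $H$ covers the range of $x$. Since
$\cf([\aleph_n]^{\aleph_0},\su)\le\aleph_n$, this gives
$\cf([\mu]^{\aleph_0},\su)\le\hit(\mu)$. The reverse inequality is clear.
\end{proof}

\subsection{Possible cofinalities}

\begin{tw}\label{pcf}
Suppose $\kappa=\omega$. Let $\nu_i<\mu$ $(i<\omega)$ be uncountable regular
cardinals and let $D$ be an ultrafilter on $\omega$. If
$\lambda=\cf(\prod_i\nu_i/D)\ge2^{\aleph_0}$, then $\lambda\in\mad(\mu)$.
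\end{tw}

\begin{proof}
By (F1) we may assume $\lambda>2^{\aleph_0}$. A \emph{box} is a product of
nonempty intervals $[\beta_i,\beta_i')\su\nu_i$ with $\cf\beta_i'\ne\omega$.
We first partition $\prod_i\nu_i$ into exactly $\lambda$ boxes.

A $<_D$-increasing sequence of regular length greater than $2^{\aleph_0}$
has an exact upper bound \cite[Chapter 24]{J}. So there is a
$<_D$-increasing cofinal sequence $\seq{f_\alpha:\alpha<\lambda}$ in which
$f_\alpha$ is the least upper bound of its predecessors whenever
$\cf\alpha>2^{\aleph_0}$. Let $G_\alpha$ be the set of $g$ for which $\alpha$
is least with $g\le_Df_\alpha$. If $\cf\alpha>2^{\aleph_0}$, then
$G_\alpha=\{g:g=_Df_\alpha\}$. Thus in every case membership in $G_\alpha$
is decided by comparing $g$ coordinatewise with at most $2^{\aleph_0}$
functions. Their values cut each $\nu_i$ into at most $2^{\aleph_0}$
intervals, and each interval splits into countably many whose right
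endpoints are not of cofinality $\omega$. So the nonempty set $G_\alpha$ is a
disjoint union of at most $2^{\aleph_0}$ boxes, which gives the partition.

Choose $\varphi\colon\mu\to\prod_i\nu_i$ such that each finite sequence in
$\bigcup_n\prod_{i<n}\nu_i$ is an initial segment of $\varphi(x)$ for $\mu$
many $x$. Say that a large $Z$ \emph{converges} to $g$ if, for each $i$, one
of the following holds:
\begin{itemize}
\item $\varphi(x)(i)=g(i)$ for all but a small set of $x\in Z$;
\item $\cf g(i)=\omega$, and for each $\beta<g(i)$ we have
$\beta<\varphi(x)(i)<g(i)$ for all but a small set of $x\in Z$.
\end{itemize}
Every large $Z$ has a large convergent subset. Indeed, choose
$Z_n\in[Z]^{\mu_n}$ on which $\varphi(x)\rest n$ has a constant value $s_n$.
Pass to a subsequence along which each $s_n(i)$ is eventually constant or
eventually strictly increasing, and take the union.

Let $K=\prod_i[\beta_i,\beta'_i)$ be a box. Let $\beta_{i,n}$ increase to
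$\beta_i$ if $\cf\beta_i=\omega$, and let $\beta_{i,n}=\beta_i$ otherwise. Put
\[
U_n=\{x:\varphi(x)(i)\in[\beta_{i,n},\beta_i')\text{ for all }i<n\}.
\]
These sets are large and decreasing. A convergent $Z$ has its limit in $K$ if
and only if $Z\su^*U_n$ for all $n$, that is, if and only if $Z$ is almost
disjoint from every $U_n\sm U_{n+1}$. Among the large sets with the latter
property there is a nonempty maximal almost disjoint family $\A_K$ of size at
most $2^{\aleph_0}$. To get it, let $Y$ be the union of those differences
$U_n\sm U_{n+1}$ that are large. If there are infinitely many, take the new
sets supplied by (F3). Add $\mu\sm Y$ if it is large.

Let $K$ range over our partition. By passing to convergent subsets, we see
that $\bigcup_K\A_K$ is almost disjoint and maximal. Its size is $\lambda$.
\end{proof}

\begin{wn}
If $2^{\aleph_0}<\mu<\aleph_{\omega_1}$, then
$[\ga_\mu,\mu^{\aleph_0}]\su\mad(\mu)$. If such a $\mu$ is a strong limit,
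then $\mad(\mu)=[\ga_\mu,2^\mu]$.
\end{wn}

\begin{proof}
By theorems of Shelah (see \cite{BM}), the pcf of the set of regular
cardinals in $(2^{\aleph_0},\mu)$ consists of all regular cardinals in
$(2^{\aleph_0},\mu^{\aleph_0}]$. Apply Theorem \ref{pcf}, (K2) and (F2).
\end{proof}

\subsection{The upper bound}

\begin{tw}\label{upper}
If $\square_\mu$ and $(\mathrm H_\mu)$ hold, then $\mu^+\in\mad(\mu)$.
\end{tw}

Put $\lambda=\mu^+$. We shall build sets $A_\eta$ for $\eta<\lambda$. A new
set has to avoid $\mu$ earlier ones, and the difficulty is to do so while
still meeting a given set $Z$. We confine the $A_\eta$ to certain bands, so
that only $\kappa$ sets need to be avoided at each stage.

\subsubsection{Bands}
Fix a $\square_\mu$-sequence. Thus for limit $\delta<\lambda$ we have a club
$C_\delta\su\delta$, and $C_\gamma=C_\delta\cap\gamma$ for
$\gamma\in\acc C_\delta$. As $\mu$ is singular, we may assume
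$\otp C_\delta<\mu$. Let $k_\delta$ be the least $k$ with
$\otp C_\delta\le\mu_k$.

By $(\mathrm H_\mu)$ there is a family $\mathcal C$ of $\lambda$ small sets
that contains a cofinal subset of each $[\mu]^{\mu_k}$, and there is a cofinal
subset of $[\mathcal C]^\kappa$ of size $\lambda$. List the latter as
$\seq{N_\xi:\xi<\lambda}$, repeating each member $\lambda$ times. Define
\[
E^0_k=\mu_k,\qquad
E^{\xi+1}_k=E^\xi_k\cup\bigcup\{Y\in N_\xi:|Y|\le\mu_k\}.
\]
For limit $\delta$ let $E^\delta_k=\bigcup_{\gamma\in C_\delta}E^\gamma_k$ if
$k\ge k_\delta$, and $E^\delta_k=\emptyset$ otherwise. Then
$|E^\xi_k|\le\mu_k$, the sets $E^\xi_k$ increase with $k$, and:
\begin{enumerate}
\item[(E1)] If $\xi<\eta$, then $E^\xi_k\su E^\eta_k$ for all large $k$.
\item[(E2)] If $k\ge k_\delta$, then
$\seq{E^\gamma_k:\gamma\in\acc C_\delta\cup\{\delta\}}$ is increasing and
continuous.
\item[(E3)] If $Y_k\in[\mu]^{\mu_k}$ for $k<\kappa$, then there are
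arbitrarily large $\xi$ such that $Y_k\su E^\xi_k$ for all $k$.
\end{enumerate}
For $\gamma<\delta<\lambda$ define the \emph{band}
\[
B(\gamma,\delta)=\bigcup_{k<\kappa}(E^\delta_k\sm E^\gamma_k).
\]
Bands have the following properties.
\begin{enumerate}
\item[(B1)] If $\gamma\le\gamma'<\delta'\le\delta$, then
$B(\gamma',\delta')\su^*B(\gamma,\delta)$.
\item[(B2)] If $\cf\delta>\kappa$, then the bands $B(\gamma,\delta)$ for
$\gamma\in\acc C_\delta$ decrease and have empty intersection.
\item[(B3)] If $Y\su E^\gamma_k$ and $|Y|=\mu_k$, then
$|Y\sm B(\gamma,\delta)|=\mu_k$.
\end{enumerate}
Here (B1) follows from (E1), and (B2) from (E2). For (B3), note that
$Y\cap B(\gamma,\delta)\su\bigcup_{l<k}E^\delta_l$, which has size less than
$\mu_k$.

Say that $B(\gamma,\delta)$ \emph{avoids} $F\su\lambda$ if the open interval
$(\gamma,\delta)$ is nonempty and disjoint from $F$.

\begin{lm}\label{escape}
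For every large $Z\su\mu$ there is $F\in[\lambda]^{\kappa}$ such that
$Z\sm\bigcup\mathcal U$ is large whenever $\mathcal U$ is a family of fewer
than $\kappa$ bands that avoid $F$.
\end{lm}

\begin{proof}
Let $a\su\lambda$ be a set of fewer than $\kappa$ ordinals of cofinality
greater than $\kappa$. We first find $g_a(\delta)<\delta$ for
$\delta\in a\cup\{\lambda\}$ such that
\begin{equation}\label{esc}
Z\sm\Bigl(B(g_a(\lambda),\beta)\cup
\bigcup_{\delta\in a}B(g_a(\delta),\delta)\Bigr)
\text{ is large for all }\beta\in(g_a(\lambda),\lambda).
\end{equation}
The set $W=\bigcup_{\delta\in a}\acc C_\delta$ is small, so by
$(\mathrm H_\mu)$ there is a small cofinal family
$\mathcal W\su[W]^{\le\kappa}$. By (B2), for each $x\in Z$ there is
$w\in\mathcal W$ which contains, for every $\delta\in a$, some
$\gamma\in\acc C_\delta$ with $x\notin B(\gamma,\delta)$. For each $k$, a
single $w_k\in\mathcal W$ does this for at least $\mu_k$ points $x$. For
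$\delta\in a$ choose $g_a(\delta)\in\acc C_\delta$ above
$\delta\cap\bigcup_kw_k$. Then
$Z'=Z\sm\bigcup_{\delta\in a}B(g_a(\delta),\delta)$ is large. Choose
$Y_k\in[Z']^{\mu_k}$ and apply (E3) to obtain $g_a(\lambda)$. Now (B3) gives
\eqref{esc}.

Build increasing sets $F_j\in[\lambda]^\kappa$ for $j<\kappa$, each with an
enumeration of type $\kappa$. Put into $F_{j+1}$ a cofinal subset of each
$\delta\in F_j$ with $\cf\delta\le\kappa$ (the predecessor, if $\delta$ is a
successor). Also put in the range of $g_a$ whenever $a$ is the set of
ordinals of cofinality greater than $\kappa$ in a proper initial segment of
the enumeration of $F_j$. Let $F=\bigcup_jF_j$.

Suppose $B(\gamma,\gamma')$ avoids $F$, and let $\delta$ be the least member
of $F\cup\{\lambda\}$ with $\delta\ge\gamma'$. Then
$F\cap\delta\su\gamma+1<\delta$, so $\cf\delta>\kappa$. Given $\mathcal U$,
there is one set $a$ used above such that $a\cup\{\lambda\}$ contains all the
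ordinals $\delta$ arising from $\mathcal U$. Since
$g_a(\delta)\in F\cap\delta$, we have $g_a(\delta)\le\gamma$. By (B1), for
large $\beta$ each member of $\mathcal U$ is almost contained in one of the
bands in \eqref{esc}.
\end{proof}

\subsubsection{The construction}
By $(\mathrm H_\mu)$ there is a family $\mathcal F$ of $\lambda$ closed
subsets of $\lambda$, each of size $\kappa$ and containing $0$, that is
cofinal in $[\lambda]^\kappa$. We distribute its members among the stages by
Solovay's splitting argument.

Fix $\varepsilon<\mu$ such that
$S=\{\delta<\lambda:\cf\delta=\kappa^+,\ \otp C_\delta=\varepsilon\}$ is
stationary. There is $i<\varepsilon$ such that
$\{\delta\in S:C_\delta(i)=\beta\}$ is stationary for $\lambda$ many $\beta$.
Otherwise, by Fodor's lemma, each of the fewer than $\lambda$ maps
$\delta\mapsto C_\delta(i)$ would be bounded off a nonstationary subset of
$S$, and some $C_\delta$ would be bounded in $\delta$. Hence there is
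$t\colon\lambda\to\mathcal F$ such that
\[
S_F=\{\delta\in S:t(C_\delta(i))=F\}
\]
is stationary for every $F\in\mathcal F$.

Call $\eta<\lambda$ \emph{active} if $\cf\eta=\kappa$, $\acc C_\eta$ is
unbounded in $\eta$, $\otp C_\eta>i$, and the set $F=t(C_\eta(i))$ has
$\max F<\eta$. We call $F$ the \emph{task} of $\eta$.

We define $A_\eta$ by recursion. If $\eta$ is not active, $A_\eta=\emptyset$.
For $F\in\mathcal F$, once the sets $A_\xi$ with $\xi\in F$ are defined, fix
a list $\seq{U^F_j:j<\kappa}$ of these sets and of all bands
$B(\gamma,\gamma')$ such that $\gamma,\gamma'$ are consecutive in $F$ and
$\gamma+1<\gamma'$. If $\eta$ is active with task $F$, put $\gamma^*=\max F$,
choose an increasing cofinal sequence $\seq{\eta_k:k<\kappa}$ in
$\acc C_\eta$ above $\gamma^*$, and let
\[
A_\eta=\bigcup_{k<\kappa}\Bigl(E^\eta_k\sm
\Bigl(E^{\eta_k}_k\cup B(\gamma^*,\eta_k)\cup\bigcup_{j\le k}U^F_j\Bigr)\Bigr).
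\]
If $\gamma<\eta<\delta$, then by (E1) and (E2) we have
$E^\gamma_k\su E^{\eta_k}_k$ and $E^\eta_k\su E^\delta_k$ for all large $k$.
Therefore
\begin{equation}\label{inband}
A_\eta\su^*B(\gamma,\delta)\qquad(\gamma<\eta<\delta).
\end{equation}
Also, by (E2), for $\gamma^*<\beta\le\beta'$ with $\beta,\beta'\in\acc C_\eta$,
\begin{equation}\label{mono}
B(\gamma^*,\beta)\sm B(\gamma^*,\beta')\su\bigcup_{l<k_\eta}E^\beta_l,
\quad\text{a set of size less than }\mu_{k_\eta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{upper}]
We show that the large sets $A_\eta$ form a mad family of size $\lambda$.

\emph{Almost disjointness.} Let $\xi<\eta$, where $\eta$ is active with task
$F$. Suppose $\xi\le\gamma^*$. Since $F$ is closed, $\xi$ lies in $F$ or
between consecutive members of $F$. By \eqref{inband}, $A_\xi\su^*U^F_j$ for
some $j$, and $A_\eta\cap U^F_j\su E^\eta_j$ is small. If instead
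$\gamma^*<\xi<\eta_j$, then $A_\xi\su^*B(\gamma^*,\eta_j)$, and
$A_\eta\cap B(\gamma^*,\eta_j)\su^*E^\eta_j$ by \eqref{mono}.

\emph{Maximality.} Suppose a large $Z$ has small intersection with every
$A_\xi$. Choose $F\in\mathcal F$ containing the set given by Lemma
\ref{escape}, and put $\gamma^*=\max F$. For $\beta>\gamma^*+1$ and
$k<\kappa$, that lemma shows that
\[
Z\sm\Bigl(E^\beta_k\cup B(\gamma^*,\beta)\cup\bigcup_{j\le k}U^F_j\Bigr)
\]
is large. Choose a subset $Y_{\beta,k}$ of it of size $\mu_k$. By (E3) choose
$h(\beta)>\beta$ with $Y_{\beta,k}\su E^{h(\beta)}_k$ for all $k$.

Take $\delta\in S_F$ above $\gamma^*$ and closed under $h$. For each
$\beta\in\acc C_\delta$ above $\gamma^*+1$ and $C_\delta(i)$, choose
$\beta'\in\acc C_\delta$ above $h(\beta)$. By (E1) there is
$k(\beta)\ge k_\delta$ such that $Y_{\beta,k}\su E^{\beta'}_k$ for all
$k\ge k(\beta)$. As $\cf\delta=\kappa^+$, some value $k^*$ is taken by
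$k(\beta)$ unboundedly often. Choose $\beta_j$ for $j<\kappa$ with
$k(\beta_j)=k^*$ and with $\beta_j$ above all earlier $\beta_l'$. Then
$\eta=\sup_j\beta_j$ lies in $\acc C_\delta$, so $\eta$ is active with task
$F$ and $k_\eta\le k^*$.

Let $k\ge k^*$ and choose $\beta=\beta_j>\eta_k$. By (E2),
$Y_{\beta,k}\su E^\eta_k$ and $Y_{\beta,k}$ misses $E^{\eta_k}_k$. It also
misses $U^F_l$ for $l\le k$. By \eqref{mono} it meets $B(\gamma^*,\eta_k)$ in
fewer than $\mu_k$ points. So $|Z\cap A_\eta|\ge\mu_k$ for every $k\ge k^*$,
a contradiction.

\emph{Size.} If all large $A_\eta$ had $\eta<\delta$ for some
$\delta<\lambda$, they would all be almost contained in $B(0,\delta)$. But
$\mu\sm B(0,\delta)$ is large by (B3), contrary to maximality.
\end{proof}

\begin{wn}\label{sharp}
If $0^\sharp$ does not exist, then for every singular $\mu$ we have
$\ga_\mu\le\mu^+$ and $[\ga_\mu,\mu^+]\su\mad(\mu)$. If also
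$\gb_{\cf\mu}>\mu$, then $\ga_\mu=\mu^+$.
\end{wn}

\begin{proof}
By Jensen's covering theorem (see \cite{De}), every uncountable set of
ordinals is covered by a constructible set of the same size. Together with
$\cf([\omega_1]^{\aleph_0},\su)=\aleph_1$ this gives $(\mathrm H_\mu)$. It
also gives $(\mu^+)^L=\mu^+$, and hence $\square_\mu$. Apply Theorem
\ref{upper}, (K2) and (K1).
\end{proof}

The covering hypothesis cannot be omitted. If $\square_{\aleph_\omega}$ holds
and $\gb>\aleph_{\omega+1}$, then Theorems \ref{lower} and \ref{upper} show
that $\aleph_{\omega+1}\in\mad(\aleph_\omega)$ if and only if
$(\mathrm H_{\aleph_\omega})$ holds. The following remains open.

\begin{pblm}
Does ZFC prove $\ga_{\aleph_\omega}\le\cf([\aleph_\omega]^{\aleph_0},\su)$?
\end{pblm}

\section{The consistency of $\ga_\mu=\mu$}

\begin{tw}\label{con}
Assume $V=L$, and let $\mu$ be singular of cofinality $\omega$. In some ccc
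extension, $\gb=\gd=\aleph_2$, $\ga_\mu=\ga=\mu$ and
$\mad(\mu)=\{\mu,\mu^+\}$.
\end{tw}

Throughout this section $V=L$ and $\kappa=\omega$. Note that
$\mu_0\ge\aleph_2$.

\subsection{The template}

\begin{lm}\label{colour}
There is $c\colon\mu\to\omega$ with the following property. For every
$m<\omega$ and every countable family of strictly increasing functions
$f\colon\omega_2\to\mu$, there is $\alpha<\omega_2$ of cofinality $\omega_1$
such that $c(\sup f[\alpha])=m$ for all $f$ in the family.
\end{lm}

\begin{proof}
We use Jensen's global square (see \cite{De}). Each singular limit ordinal
$\gamma$ has a club $C_\gamma$ with $\otp C_\gamma<\gamma$, and every
$\beta\in\acc C_\gamma$ is singular with $C_\beta=C_\gamma\cap\beta$. Let
$c\rest\omega_2$ take each value on a stationary set of ordinals of
cofinality $\omega_1$. For singular limit $\gamma>\omega_2$ put
$c(\gamma)=c(\otp C_\gamma)$. Elsewhere let $c$ be $0$.

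It suffices to show that each $f$ satisfies $c(\sup f[\alpha])=c(\alpha)$ for
club many $\alpha$. We use induction on $\gamma=\sup f[\omega_2]$. Two
functions with the same $\gamma$ have the same suprema on a club, so we need
only find one such $f$ for each $\gamma$. For $\gamma=\omega_2$ take the
identity. For $\gamma>\omega_2$ take $f(\alpha)=C_\gamma(f'(\alpha))$, where
$f'$ is increasing and cofinal in $\otp C_\gamma$. For all large limit
$\alpha$, coherence gives $c(\sup f[\alpha])=c(\sup f'[\alpha])$.
\end{proof}

Taking $f(\alpha)=\eta+\alpha$, we see that $c$ takes every value unboundedly
often below each regular cardinal in $[\aleph_2,\mu)$.

For a finite sequence $s$ of ordinals below $\mu$ define its \emph{width} by
$w(\emptyset)=\omega_2$ and $w(s\cat\gamma)=\mu_{c(\gamma)}$. Let $T$ be the
set of nonempty finite sequences $x$ with $x(k)<w(x\rest k)$ for all $k<|x|$.
A \emph{node} is a member of $T\cup\{\emptyset\}$. The \emph{cone}
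$[s]=\{x\in T:s\su x\}$ of any node has size $\mu$.

Let $\Delta(x,y)$ be the length of the longest common initial segment of $x$
and $y$. For $x\ne y$ and $k=\Delta(x,y)$, declare $x<y$ if $k$ is even and
$x(k)<y(k)$, or if $k$ is odd and $x(k)>y(k)$. Here we read $x(|x|)$ as $-1$.
This is a linear order on $T$ in which cones are convex.

Put $\rho(s)=\min(\{\omega_2\}\cup\{s(k):k<|s|\text{ even}\})$. A
\emph{block} with \emph{base} $s$ is a set
\[
[s;\varepsilon]=\{x\in T:s\subsetneq x,\ x(|s|)<\varepsilon\},
\]
where $|s|$ is even, $0<\varepsilon<\omega_2$ and $\varepsilon\le\rho(s)$.
Blocks are convex, and any two are nested or disjoint. If
$[s';\varepsilon']\subsetneq[s;\varepsilon]$ then
$\varepsilon'<\varepsilon$, because $s\subsetneq s'$ implies
$\varepsilon'\le s'(|s|)<\varepsilon$.

Let $\I_x$ be the ideal generated by the blocks and singletons that lie to
the left of $x$. If $x<y$ then $\I_x\su\I_y$ and $\{x\}\in\I_y$. All subsets
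of $T$ considered below belong to $V$.

Give $[s;\varepsilon]$ the weight $\omega^\varepsilon$ (ordinal
exponentiation) and give singletons the weight $1$. Let $\rk X$ be the least
natural sum of the weights in a finite cover of $X$ by blocks and singletons.
If there is no such cover, let $\rk X=\omega_2$. Then
\begin{equation}\label{rank}
x\in X,\quad B\su X,\quad B\in\I_x\quad\Longrightarrow\quad\rk B<\rk X.
\end{equation}
Indeed, fix a finite cover of $B$ to the left of $x$. Each member $K$ of an
optimal cover of $X$ either lies inside a member of this cover, or $K\cap B$
is covered by finitely many sets of smaller weight than $K$. The second case
holds when $x\in K$.

\subsection{The forcing}
We first use Hechler's forcing $\mathbb A$ \cite{He}. A condition consists of
a finite $u\su T$, an integer $n$ and a function $u\times n\to2$. An
extension enlarges these data, and at each new integer gives the value $1$ to
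at most one member of the old set $u$. This ccc forcing adds an almost
disjoint family $a=\seq{a_x:x\in T}$ of infinite subsets of $\omega$. For
$U\su T$, restriction to $U$ is a projection onto a complete suborder. Put
$V_x=V[\seq{a_y:y<x}]$.

In $V[a]$ we define posets $\PP_X$ for $X\su T$, by recursion on $\rk X$. A
condition is a finite function $p$ with $\dom p\su X$ such that each
$x\in\dom p$ has a \emph{witness} $B\in\I_x$, $B\su X$, meaning that
\begin{itemize}
\item the part $p\rest x$ of $p$ to the left of $x$ belongs to $\PP_B$;
\item $p(x)=(s,\dot f)$, where the \emph{stem} $s$ is in $\omega^{<\omega}$
and $\dot f\in V_x$ is a nice $\PP_B$-name for a member of $\omega^\omega$.
\end{itemize}
We let $q\le p$ if $\dom q\supseteq\dom p$ and, for each $x\in\dom p$, there
is a common witness $B$ such that $q\rest x$ forces $q(x)\le p(x)$ in
$\PP_B$. Here $(t,g)\le(s,f)$ means that $t\supseteq s$, $g\ge f$, and
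$t(n)\ge f(n)$ for $|s|\le n<|t|$.

For $B\in\I_x$ the recursion can be carried out in $V_x$, so $\PP_B\in V_x$.
A condition with domain to the left of $x$ belongs to $\PP_B$ for some
$B\in\I_x$. Hence we may strengthen an initial part of a condition and keep
the rest unchanged.

The next lemma is a version of the completeness lemma of \cite{Sh,Br}. Write
$\mathbb B_X$ for the completion of $\PP_X$, and $\pr_Y(b)$ for the least
element of $\mathbb B_Y$ above $b$.

\begin{lm}\label{complete}
$\PP_X$ and $\PP_Y$ are complete suborders of $\PP_{X\cup Y}$, and
$\pr_Y(b)=\pr_{X\cap Y}(b)$ for every $b\in\mathbb B_X$.
\end{lm}

\begin{proof}
We use induction on $\rk(X\cup Y)$. By \eqref{rank} the lemma holds for
witnesses. So witnesses may be enlarged freely, the order is transitive, and
it agrees on the different posets.

Suppose $q_0,q_1\in\PP_Y$ have a common extension $p\in\PP_{X\cup Y}$. Let
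$x=\max(\dom q_0\cup\dom q_1)$, and take a large enough witness $B$ at $x$.
Let $s$ be the stem of $p(x)$, and let $\dot g$ name the maximum of the
functions in those $q_i(x)$ that are defined. Then $p\rest x$ extends both
$q_i\rest x$ and forces $(s,\dot g)\le q_i(x)$. By induction some
$r\in\PP_{B\cap Y}$ does the same, and $r\cup\{(x,(s,\dot g))\}$ extends
$q_0$ and $q_1$ in $\PP_Y$. So incompatibility is preserved.

Next, given $p\in\PP_X$, we find $r\in\PP_{X\cap Y}$ such that every $q\le r$
in $\PP_Y$ is compatible with $p$. Let $x=\max\dom p$, $\bar p=p\rest x$ and
$p(x)=(s,\dot f)$, with witness $B$. Choose $\bar r\in\PP_{B\cap Y}$ below
$\pr_{B\cap Y}(\bar p)$. For $u\in\omega^{<\omega}$ put
$b_u=\bar p\wedge\|u\su\dot f\|$. Then $\bar r$ forces that the $u$ with
$\pr_{B\cap Y}(b_u)$ in the generic filter form a nonempty tree without
terminal nodes. Let $\dot f_0\in V_x$ name its leftmost branch. Put
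$r=\bar r\cup\{(x,(s,\dot f_0))\}$ if $x\in Y$, and $r=\bar r$ otherwise.

Let $q\le r$ in $\PP_Y$. Put $(t,\dot g)=q(x)$ if $x\in Y$, and
$(t,\dot g)=(s,\dot f)$ otherwise. Choose $B'\in\I_x$ with
$B\cap Y\su B'\su Y$ and $q\rest x\in\PP_{B'}$, and such that $B'$ is a
witness for $q$ at $x$ if $x\in Y$. Extend $q\rest x$ to $\bar q\in\PP_{B'}$
deciding $\dot f_0\rest|t|=u$. By \eqref{rank} the induction hypothesis
applies to $B$ and $B'$, so
\[
\bar q\le\pr_{B\cap Y}(b_u)=\pr_{B'}(b_u).
\]
Hence some $p'\in\PP_{B\cup B'}$ extends $\bar q$ and $\bar p$ and forces
$u\su\dot f$. Adjoin to $p'$ the value $(t,\max(\dot f,\dot g))$ at $x$ and
the part of $q$ to the right of $x$. This gives a common extension of $p$ and
$q$.

Applied to pairs of nested sets, the two preceding steps give completeness.
Now let $b\in\mathbb B_X$, and let $d$ be the largest element of
$\mathbb B_{X\cap Y}$ below $\pr_Y(b)$. If some $p\in\PP_X$ were below $b-d$,
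the condition $r$ just found would be below $\pr_Y(b)-d$, contrary to the
choice of $d$. So $b\le d$, and the two projections are equal.
\end{proof}

Our forcing is $\mathbb A*\dot\PP_T$. Let $h_x$ be the union of the stems at
$x$ in the generic filter, and put $g_x=(a_x,h_x)$.

\begin{lm}\label{basic}
The forcing is ccc. Every name for a real is equivalent to one of the form
$\Phi(\seq{\dot g_{z_j}:j<\omega})$, where the Borel function $\Phi$ and the
sequence of $z_j\in T$ are in $V$. In the extension, $\gb=\gd=\aleph_2$,
$2^\mu=\mu^+$, and $\{a_x:x\in T\}$ is mad.
\end{lm}

\begin{proof}
Two conditions of $\PP_T$ with the same stems on their common domain are
compatible, by taking maxima of names. The ccc follows by the $\Delta$-system
lemma. The generic filter of $\mathbb A$ is determined by $a$. A condition
$p\in\PP_X$ is in the generic filter if and only if, for each
$p(x)=(s,\dot f)$, the real $h_x$ extends $s$ and is at least the value of
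$\dot f$ from $|s|$ on. By recursion on rank, the whole generic filter is
thus definable from the $g_x$. So these reals generate the complete Boolean
algebra, and by the ccc they generate it as a $\sigma$-algebra. This gives
the form of names. The algebra has size at most $\mu^+$, so $2^\mu=\mu^+$.

It follows that each real $Z$ lies in $V[\seq{g_x:x\in U}]$ for some initial
segment $U=[\emptyset;\delta]$ of $T$. Since $U\in\I_{\seq\delta}$, the real
$h_{\seq\delta}$ dominates this model. So the $h_{\seq\delta}$ for
$\delta<\omega_2$ form a scale.

Suppose $Z\su\omega$ is infinite and almost disjoint from all $a_x$ with
$x\in U$, and fix $y\notin U$. As $\PP_U\in V[a\rest U]$, the product lemma
shows that the quotient of $\mathbb A$ by $a\rest U$ is added generically
over a model containing $Z$. Take a condition in the quotient with domain
$u\times n$ and $y\in u$. Choose any $k\ge n$ in
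$Z\sm\bigcup_{x\in u\cap U}a_x$. Extend the condition to $u\times(k+1)$ by
following $a$ on $u\cap U$, giving $(y,k)$ the value $1$, and using $0$
elsewhere. By density, $Z\cap a_y$ is infinite.
\end{proof}

\subsection{Averaging names}
For two countable sequences of names for reals, write $\equiv$ if exactly the
same Borel statements coded in $V$ are forced about them. A bijection
$\pi\colon X\to X'$ between countable subsets of $T$ is a \emph{similarity} if
\begin{enumerate}
\item[(S1)] $\pi$ preserves the order;
\item[(S2)] $|\Delta(\pi x,\pi y)-\Delta(x,y)|\le2$ for all $x,y\in X$;
\item[(S3)] $Y\in\I_x\iff\pi[Y]\in\I_{\pi x}$ for all $x\in X$ and $Y\su X$.
\end{enumerate}

\begin{lm}\label{sim}
If $\pi\colon X\to X'$ is a similarity, then
$\seq{\dot g_x}_{x\in X}\equiv\seq{\dot g_{\pi x}}_{x\in X}$.
\end{lm}

\begin{proof}
Consider a cut $X=X_0\cup X_1$ with $X_0<X_1$, where either side may be
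empty. The nodes whose cones meet both sides form a chain. If $\Delta$ is
unbounded on $X_0\times X_1$, this chain is infinite. Then no $y\in T\sm X$
realizes the cut, since $y$ would lie in all these cones.

Otherwise let $s$ be the last node of the chain, or $\emptyset$ if the chain
is empty. Suppose $|s|$ is even; the odd case is symmetric. Let
$\gamma=\sup\{\eta+1:[s\cat\eta]\cap X_0\ne\emptyset\}<w(s)$. For all large
$i<w(s\cat\gamma)$, every point of $[s\cat\seq{\gamma,i}]$ realizes the cut.
So the cut is realized by $\mu$ points.

By (S1) and (S2), therefore, $\pi$ extends to a permutation of $T$ such that
$y<x\iff\pi y<\pi x$ for all $y\in T$ and $x\in X$. This permutation induces
an automorphism of $\mathbb A$ that carries $V_x$ to $V_{\pi x}$ for
$x\in X$. The poset $\PP_X$ is defined from these models, the order on $X$
and the traces of the ideals $\I_x$ on $X$. By (S3) and recursion on rank, we
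get an isomorphism $\mathbb A*\dot\PP_X\cong\mathbb A*\dot\PP_{X'}$ sending
$\dot g_x$ to $\dot g_{\pi x}$. Both are complete suborders of our forcing by
Lemma \ref{complete}.
\end{proof}

We need the canonization lemma of Erd\H os, Hajnal and Rado (see
\cite{EHMR}), which applies because $\mu$ is a strong limit of cofinality
$\omega$. If the pairs from $\mu$ are coloured with fewer than $\mu$ colours,
then there are subsets $P_0<P_1<\cdots$ of $\mu$, of regular sizes increasing
to $\mu$, such that the colour of a pair from $\bigcup_nP_n$ depends only on
which sets $P_n$ contain its members.

\begin{lm}\label{average}
Let $\aleph_2\le\theta<\mu$, and let $\dot r^\alpha_\xi$
$(\alpha<\theta,\ \xi<\mu)$ be names for reals. There are disjoint sets
$P_n\su\mu$, of regular sizes above $\theta$ increasing to $\mu$, such that
$P=\bigcup_nP_n$ has the following property. For every $S\su\theta$ with
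$|S|\ge\aleph_2$ there are $\alpha_0\in S$ and names $\dot r^*_\xi$
$(\xi\in P)$ such that, for every countable $Q\su P$:
\begin{enumerate}
\item[(a)] $\seq{\dot r^*_\xi}_{\xi\in Q}\equiv
\seq{\dot r^{\alpha_0}_\xi}_{\xi\in Q}$;
\item[(b)] for every $\beta<\theta$ there is $\alpha\ne\beta$ with
$\seq{\dot r^*_\xi,\dot r^\beta_\xi}_{\xi\in Q}\equiv
\seq{\dot r^\alpha_\xi,\dot r^\beta_\xi}_{\xi\in Q}$.
\end{enumerate}
\end{lm}

\begin{proof}
Write $\dot r^\alpha_\xi=\Phi^\alpha_\xi(\seq{\dot g_{z^\alpha_{\xi,j}}:j<\omega})$.
We call the ordinals $z^\alpha_{\xi,j}(k)$ \emph{entries}. Fix $m$ with
$\mu_m>\theta$.

\smallskip\emph{Step 1: the choice of $P$.}
Let $O_\xi$ be the closure in $\mu$ of the set consisting of $\mu_m$ and all
entries with index $\xi$. Colour $\xi<\zeta$ by
$\seq{\Phi^\alpha_\xi:\alpha<\theta}$ together with the isomorphism type of
$(O_\xi\cup O_\zeta,<)$. The type includes predicates for $O_\xi$, $O_\zeta$
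and the values of $c$, and constants for $\mu_m$ and all the entries of $\xi$
and $\zeta$. There are at most $2^\theta<\mu$ colours. Apply the canonization
lemma, and discard the $P_n$ of size at most $\mu_m$. From now on $\xi\in P$.

For fixed $\alpha,j,k$, the entry $z^\alpha_{\xi,j}(k)$ is a constant or a
one-to-one function of $\xi\in P_n$. If one of its values is below $\mu_m$,
then all are, so it is constant. Thus at most $\theta$ ordinals below $\mu_m$
are entries. Fix $i^*\in[\omega_2,\mu_m)$ greater than their supremum.

\smallskip\emph{Step 2: thinning $S$.}
Let $Q_0$ contain two points from each $P_n$. By CH we may shrink $S$ to a set
of order type $\omega_2$ such that, for $\xi$ ranging over $Q_0$:
\begin{enumerate}
\item[(i)] the functions $\Phi^\alpha_\xi$, the lengths of the
$z^\alpha_{\xi,j}$, and the order relations among the entries with upper
index $\alpha$ do not depend on $\alpha\in S$;
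\item[(ii)] each entry is constant or strictly increasing as a function of
$\alpha\in S$.
\end{enumerate}
For (ii), identify $S$ with $\omega_2$. For $\alpha$ of cofinality
$\omega_1$, associate with each entry at $\alpha$ the least ordinal not below
it that is an earlier entry or is $\mu$. By Fodor's lemma and CH, on a
stationary set these ordinals do not depend on $\alpha$, and neither does the
set of entries equal to their associate. On this set the other entries
increase strictly.

By Lemma \ref{colour}, $S$ has a proper initial segment $S'$ of cofinality
$\omega_1$ such that
\begin{enumerate}
\item[(iii)] the supremum over $S'$ of each increasing entry has $c$-value $m$.
\end{enumerate}
By Step 1, (i)--(iii) hold with $\xi$ ranging over all of $P$. For (iii) we
use that the sets $O_\xi$ are closed. Let $\alpha_0=\min S$. By (i) and (ii),
every increasing entry is greater than every constant entry below $\omega_2$.

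\smallskip\emph{Step 3: the new names.}
If $z^\alpha_{\xi,j}$ does not depend on $\alpha\in S$, let $z^*_{\xi,j}$ be
its value. Otherwise write $z^\alpha_{\xi,j}=s\cat u^\alpha$, where $s$ is
constant and $u^\alpha(0)$ is increasing. Put
$\gamma=\sup_{\alpha\in S'}u^\alpha(0)$, and call $e=(s,\gamma)$ the
\emph{site} of $(\xi,j)$. Then $\gamma<w(s)$, $\cf\gamma=\omega_1$ and
$w(s\cat\gamma)=\mu_m$. Choose $i_s\in[i^*,\mu_m)$, depending only on $s$,
with $\mu_{c(i_s)}\ge w(s)$. Put
\[
z^*_{\xi,j}=s\cat\seq{\gamma,i_s}\cat u^{\alpha_0}\in T,
\qquad
\dot r^*_\xi=\Phi^{\alpha_0}_\xi(\seq{\dot g_{z^*_{\xi,j}}:j<\omega}).
\]

\smallskip\emph{Step 4: a similarity.}
Fix $Q$ and $\beta$, and consider only pairs $(\xi,j)\in Q\times\omega$. Let
$\Omega$ be the countable set consisting of the entries of the
$z^\beta_{\xi,j}$, the constant entries, and the ordinals $\gamma$ of the
sites. For each site put $\gamma^-=\sup(\Omega\cap\gamma)<\gamma$. Choose
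$\alpha\in S'\sm\{\beta\}$ so large that $u^\alpha(0)>\gamma^-$ for every
pair with site $(s,\gamma)$ and every site. Let $\pi\colon X\to X'$ fix each
$z^\beta_{\xi,j}$ and send $z^\alpha_{\xi,j}$ to $z^*_{\xi,j}$. We show that
$\pi$ is a well defined similarity.

For a site $e=(s,\gamma)$ put
\[
D_e=\bigcup_{\gamma^-<\eta<\gamma}[s\cat\eta]\ \cup
\bigcup_{i^*\le i<\mu_m}[s\cat\seq{\gamma,i}].
\]
This set is convex, because the order alternates from level to level. It
contains $z^\alpha_{\xi,j}$ and $z^*_{\xi,j}$ for every pair with site $e$.
By the choice of $\gamma^-$ and $i^*$, the sets $D_e$ are pairwise disjoint,
and they contain no $z^\beta_{\xi,j}$ and no constant $z^\alpha_{\xi,j}$.
Inside $D_e$, (i) shows that $\pi$ is well defined, preserves the order and
increases $\Delta$ by $2$. For points not in the same $D_e$ it changes
$\Delta$ by at most $1$. This proves (S1) and (S2).

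For (S3), say that a block \emph{splits} $D_e$ if it meets $D_e$ and neither
set contains the other. Such a block must have base $s$ or $s\cat\gamma$.
Blocks with base $s\cat\gamma$ miss $D_e$, since $i^*\ge\omega_2$. If
$s\ne\emptyset$, blocks with base $s$ miss $D_e$ too, since $\rho(s)$ is a
constant entry below $\omega_2$ and so $\rho(s)\le\gamma^-$. We now compare
the traces of blocks on $X$ and on $X'$.
\begin{itemize}
\item Let $K$ be a block that splits no $D_e$ and lies inside no $D_e$. Then
$\pi[K\cap X]=K\cap X'$.
\item Let $v^\alpha$ be a nonempty initial segment of some $u^\alpha$ with
site $e$. Then
$\rho(s\cat\seq{\gamma,i_s}\cat v^{\alpha_0})=\rho(s\cat v^{\alpha_0})$,
because the entry inserted in an even position exceeds $\rho(s)$ if
$s\ne\emptyset$, and exceeds $v^{\alpha_0}(0)$ if $s=\emptyset$. By (i),
$\pi$ matches the traces on $X$ of the blocks with base $s\cat v^\alpha$ with
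the traces on $X'$ of the blocks with base
$s\cat\seq{\gamma,i_s}\cat v^{\alpha_0}$.
\item The only other blocks inside $D_e$ that can meet $X\cup X'$ have base
$s\cat\seq{\gamma,i_s}$. If $s\ne\emptyset$ they miss $X\cup X'$, since
$\rho(s)<u^{\alpha_0}(0)$.
\item Let $s=\emptyset$. The blocks splitting $D_e$ are the
$[\emptyset;\varepsilon]$ with $\gamma^-+1<\varepsilon\le\gamma$. The block
$K_0=[\emptyset;\gamma^-+1]$ falls under the first item, and on $X'$ these
blocks all have the same trace as $K_0$. By (i), $\pi$ matches the nonempty
traces on $X$ of the sets $[\emptyset;\varepsilon]\sm K_0$ with the nonempty
traces on $X'$ of the blocks with base $\seq{\gamma,i_s}$.
\end{itemize}
So each of $\pi$ and $\pi^{-1}$ carries the trace of a block to a union of at
most two traces of sets of the form $[t;\varepsilon]$ or
$[t;\varepsilon]\sm[t;\varepsilon']$. If such a trace is nonempty and lies to
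the left of a point of the relevant set $X$ or $X'$, then by convexity so
does $[t;\varepsilon]$. This proves (S3).

Lemma \ref{sim} now gives (b). By (i), the map
$z^\alpha_{\xi,j}\mapsto z^{\alpha_0}_{\xi,j}$ preserves the order, $\Delta$
and the traces of blocks, so it is a similarity too. This gives (a).
\end{proof}

\subsection{There are no small mad families}

\begin{proof}[Proof of Theorem \ref{con}]
By Lemma \ref{basic} and (F1), the extension satisfies $\ga_\mu\le\ga\le\mu$,
$\mu\in\mad(\mu)$ and $2^\mu=\mu^+$. By Corollary \ref{sharp} it satisfies
$\mu^+\in\mad(\mu)$. It remains to prove $\ga_\mu\ge\mu$.

Suppose a condition $b$ forces that $\seq{\dot A_\alpha:\alpha<\theta}$ lists
without repetitions a nontrivial mad family on $\mu$, where $\theta<\mu$. Let
each $\dot A_\alpha$ be empty when $b$ is not in the generic filter. By (K1),
$\theta\ge\aleph_2$.

By the ccc we can recursively choose pairwise disjoint countably infinite sets
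$w_\xi\su\mu$ $(\xi<\mu)$ such that $b$ forces
$w_\xi\cap\dot A_j\ne\emptyset$ for all $j<\omega$. Regard
$\dot r^\alpha_\xi=\dot A_\alpha\cap w_\xi$ as a name for a real, through a
fixed enumeration of $w_\xi$. Let $P_n$ and $P$ be given by Lemma
\ref{average}. Put
\[
\dot Y_{\alpha\beta}=\{\xi\in P:\dot r^\alpha_\xi\cap\dot r^\beta_\xi\ne\emptyset\}.
\]
We use two consequences of the ccc for a name $\dot Y$ for a subset of $P$.
\begin{enumerate}
\item[(C1)] After removing fewer than $|P_n|$ points from each $P_n$, it is
forced that each $\dot Y\cap P_n$ is empty or has size $|P_n|$. Then
$\dot Y\cap P$ is small if and only if it meets only finitely many $P_n$.
\item[(C2)] There is a countable $Q\su P$ such that it is forced that
$\dot Y$ meets $P_n$ only if it meets $P_n\cap Q$.
\end{enumerate}
Since $|P_n|>\theta$, we may shrink the $P_n$ so that (C1) holds for all the
$\dot Y_{\alpha\beta}$, including those with $\alpha=\beta$.

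Let $W=\bigcup_{\xi\in P}w_\xi$. The condition $b$ forces that the large sets
among the $\dot A_\alpha\cap W$ form a mad family on $W$. This family is
infinite by the choice of the $w_\xi$, so by (K1) it has size at least
$\aleph_2$. Hence the set $S$ of those $\alpha$ for which
$\dot A_\alpha\cap W$ is not forced to be small has size at least $\aleph_2$.
Let $\alpha_0$ and $\dot r^*_\xi\su w_\xi$ be given by Lemma \ref{average}.
Put $\dot A_*=\bigcup_{\xi\in P}\dot r^*_\xi$, and define $\dot Y_{*\beta}$
and $\dot Y_{**}$ as above.

Fix $\beta<\theta$. Take $Q$ from (C2) for $\dot Y_{*\beta}$, and take
$\alpha\ne\beta$ from (b). It is forced that $\dot Y_{\alpha\beta}$ is small,
so by (C1) it meets only finitely many of the sets $P_n\cap Q$. This is a
Borel statement, so the same is forced for $\dot Y_{*\beta}$. Thus
$\dot A_*\cap\dot A_\beta$ is forced to be small.

It follows that $b$ forces $\dot A_*$ to be small. For all $\alpha$ and $\xi$
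it is forced that $\dot r^\alpha_\xi\ne\emptyset$ implies
$\dot r^0_\xi\ne\emptyset$. By (b) the same is forced for $\dot r^*_\xi$, so
$\dot A_*$ is empty when $b$ is not in the generic filter. Hence every
condition forces $\dot A_*$ to be small.

By (C1) there are $P_n'\su P_n$ with $|P_n\sm P_n'|<|P_n|$ such that
$\dot Y_{**}$ is forced to meet only finitely many $P_n'$. Apply (C2) to
$\dot Y_{\alpha_0\alpha_0}$ and the sets $P_n'$, and then use (a). We find
that $\dot Y_{\alpha_0\alpha_0}$ is forced to meet only finitely many $P_n'$.
By (C1) it then meets only finitely many $P_n$. So $\dot A_{\alpha_0}\cap W$
is forced to be small, contradicting $\alpha_0\in S$.
\end{proof}

\begin{wn}
If $0^\sharp$ does not exist, then $\ga_{\aleph_\omega}=\aleph_\alpha$ for
some $\alpha$ with $1\le\alpha\le\omega+1$. Each of these values is attained
in a ccc extension of $L$.
\end{wn}

\begin{proof}
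The bound is Corollary \ref{sharp}, and the value $\aleph_\omega$ is Theorem
\ref{con}. For any other $\alpha$, force Martin's axiom with
$2^{\aleph_0}=\aleph_\alpha$ and apply (K1) and (F1).
\end{proof}

\end{document}
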